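\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}
\title[BFC-covered word values by averaging]{Groups with BFC-covered word values: short proofs by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $G$ satisfies the $(n,s)$-covering condition for a word $w$ if its $w$-values lie in $s$ translates of the set of elements with at most $n$ conjugates. Detomi, Morigi and Shumyatsky proved that, when $w$ is a multilinear commutator in $k$ variables, such a group has a soluble subgroup of bounded index and bounded derived length. For $w=\gamma_k$ they proved that $\gamma_{2k-1}(G)$ is bounded-by-abelian-by-bounded and that $G$ has a nilpotent subgroup of bounded index and bounded class. We deduce all of this from two elementary averaging arguments, obtaining derived length at most $k+2$ and class at most $2k+1$. The second argument also applies to probabilistically nilpotent finite groups.
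\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$, let $d_k(G)$ be the probability that $[x_1,\dots,x_{k+1}]=1$, where the $x_i$ are independent uniformly distributed elements of $G$. If $d_1(G)\ge\epsilon>0$, then by a theorem of P.~M.~Neumann \cite{pmn} some subgroup of $\epsilon$-bounded index has derived subgroup of $\epsilon$-bounded order. (A quantity is \emph{$(a,b,\dots)$-bounded} if it is finite and at most some function of $a,b,\dots$; we omit the parameters when no confusion can arise.) Eberhard and Shumyatsky \cite{es} proved an analogue for $d_2(G)$, with the fourth term of the lower central series in place of the derived subgroup. Their proof goes through the case $w=[x_1,x_2]$ of the following condition.

Let $G$ be any group, and let $B_n(G)$ be the set of its elements having at most $n$ conjugates. For a word $w$, denote by $G_w$ the set of $w$-values in $G$, and put $w(G)=\langle G_w\rangle$. As in \cite{dms}, the \emph{$(n,s)$-covering condition} for $w$ is the requirement that
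\[ G_w\subseteq B_n(G)S\quad\text{for some } S\subseteq G \text{ with } |S|\le s. \]
The words of main interest are the \emph{multilinear commutators}, formed by nesting commutators without repeating a variable. Among them are the words $\gamma_k=[x_1,\dots,x_k]$.

The purpose of this paper is to give short proofs of the two main theorems of Detomi, Morigi and Shumyatsky \cite{dms}, in the following sharper form.

\begin{theorem}\label{sol}
Suppose that a group $G$ satisfies the $(n,s)$-covering condition for a multilinear commutator in $k$ variables. Then some subgroup of $(k,n,s)$-bounded index in $G$ is soluble of derived length at most $k+2$.
\end{theorem}

\begin{theorem}\label{nil}
Suppose that a group $G$ satisfies the $(n,s)$-covering condition for $\gamma_k$, where $k\ge1$. Then
\begin{enumerate}
\item some subgroup of $(k,n,s)$-bounded index in $\gamma_{2k-1}(G)$ has derived subgroup of $(k,n,s)$-bounded order;
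\item some subgroup of $(k,n,s)$-bounded index in $G$ is nilpotent of class at most $2k+1$.
\end{enumerate}
\end{theorem}

In \cite{dms} the derived length obtained is $2k+1$, and the class is bounded in terms of $k$, $n$ and $s$. The case $S=\{1\}$ goes back to B.~H.~Neumann's BFC-theorem \cite{bhn} and was studied in \cite{dish,dms-bfc,sh}. For $k=2$, part (2) holds with class $4$ by \cite{es}.

The original proofs of Theorems \ref{sol} and \ref{nil}(1) combine an induction on $s$ with an induction over the subsets of the variables of the word. The original proof of Theorem \ref{nil}(2) starts from Theorem \ref{sol} and reduces to finite metabelian groups. These are handled case by case, using Engel conditions and a structure theorem for relative commuting probability. None of these steps is needed here. We build a chain of normal subgroups by repeatedly adjoining small conjugacy classes that witness the failure of the desired conclusion. Evaluating the word at random arguments then shows that the chain is short. This is done once in Lemma \ref{action} and once, independently, in Section \ref{sec-nil}. The only theorems used are two textbook results of Schreier and Schur.

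The second argument has a by-product, which appears to be new for $k\ge3$. It is proved in the last section and is not needed for the theorems above.

\begin{theorem}\label{prob}
A finite group $G$ with $d_k(G)\ge\epsilon>0$ has a nilpotent subgroup of class at most $k(k+3)/2$ and $(k,\epsilon)$-bounded index.
\end{theorem}

Several ingredients are borrowed. Passing to the centralizer of boundedly many small classes is the standard device in BFC-theorems \cite{bhn,dish}. Observation \eqref{pieces}, the lower bound $1/(sn^2)$ in Section \ref{sec-nil}, and the step of centralizing the word values in a quotient all have counterparts in \cite{es,dms}. Random subproducts go back to Erd\H{o}s and R\'enyi \cite{er}, and Lemma \ref{collision} is in the spirit of lower bounds for the analytic rank of a tensor \cite{lov}. An averaging step related to the one in Lemma \ref{action} occurs, in a model-theoretic setting, in \cite[Lemma 3.3]{hof}.

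\section{A result on arbitrary words}

We write $[x,y]=x^{-1}x^y$, so that $[xy,z]=[x,z]^y[y,z]$. Longer commutators are left-normed. For normal subgroups $R\le H$ of $G$, the kernel of the conjugation action of $G$ on $H/R$ is denoted by $C_G(H/R)$. We often use the fact that if $E$ is a finite normal subset of $G$, then $C_G(E)$ is a normal subgroup of index dividing $|E|!$.

Here is the result behind Theorems \ref{sol} and \ref{nil}(1). The word in it need not be a commutator.

\begin{proposition}\label{main}
Suppose that $G$ satisfies the $(n,s)$-covering condition for a word $w$ in $k$ variables. Then $G$ has a normal subgroup $N$, nilpotent of class at most $2$, such that both $|N'|$ and the number of $w$-values in $G/N$ are $(k,n,s)$-bounded.
\end{proposition}

Assume these hypotheses for the rest of the section, and put $m=n^2$, $B=B_m(G)$ and $H=\langle B\rangle$. If $x,y\in B_n(G)\sigma$ for some $\sigma\in S$, then $xy^{-1}$ is a product of two elements of $B_n(G)$. Thus $G_w$ can be partitioned into at most $s$ sets, which we call \emph{pieces}, so that
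\begin{equation}\label{pieces}
xy^{-1}\in B\quad\text{whenever $x$ and $y$ lie in the same piece.}
\end{equation}
This is the only way in which the covering condition will be used.

\begin{lemma}\label{action}
There is a normal subset $E$ of $G$, contained in $B$ and of $(k,n,s)$-bounded size, such that the $w$-values of $G$ induce at most $s$ different automorphisms of $H/\langle E\rangle$.
\end{lemma}

\begin{proof}
We construct normal subgroups $1=R_0\le R_1\le\cdots$ of $G$ inside $H$. Given $R_{j-1}$, stop if the $w$-values induce at most $s$ automorphisms of $H/R_{j-1}$. Otherwise take $s+1$ values inducing distinct automorphisms. Any two of these automorphisms differ on the image of some element of $B$. Pick one such element for each pair, let $E_j$ be the union of their conjugacy classes, and put $R_j=R_{j-1}\langle E_j\rangle$. Then $|E_j|\le\ell$, where $\ell=m\binom{s+1}{2}$. Hence the group
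\[ Q_j=G/C_G(R_j/R_{j-1}) \]
has order at most $\ell!$, and by construction $w$ takes at least $s+1$ values in it. It suffices to bound the number of steps, for then we can take $E$ to be the union of the $E_j$.

Suppose that $t$ steps have been made. The finite group $G/C_G(R_t)$ maps onto each of $Q_1,\dots,Q_t$. Evaluate $w$ at $s+1$ independent, uniformly distributed $k$-tuples from this group. For each $j$, the resulting values have pairwise distinct images in $Q_j$ with probability at least $q=(\ell!)^{-k(s+1)}$. By linearity of expectation, there exist $x_0,\dots,x_s\in G_w$ whose images in $Q_j$ are pairwise distinct for at least $qt$ indices $j$.

Two of them, say $x_0$ and $x_1$, lie in the same piece. Then $d=x_0x_1^{-1}$ belongs to $B$ and acts nontrivially on $R_j/R_{j-1}$ for each of these indices $j$. So at least $qt$ of the disjoint sets $R_j\setminus R_{j-1}$ contain a commutator of the form $[d,g]$. There are only $|d^G|\le m$ such commutators, and therefore $t\le m/q$.
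\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Take $E$ from Lemma \ref{action}, and put
\[ R=\langle E\rangle,\qquad C=C_G(R),\qquad N=H\cap C_G(H/R)\cap C. \]
The index $[G:C]$ is bounded. The word $w$ takes at most $s$ values in $G/H$ by \eqref{pieces}, and at most $s$ values in $G/C_G(H/R)$ by the lemma. Hence it takes at most $s^2[G:C]$ values in $G/N$.

We have $N'\le R\cap C=Z(R)$. Since $N$ centralizes $R$, its class is at most $2$. By Schreier's lemma, a subgroup of index $i$ in an $r$-generator group is generated by $ir$ elements. So the abelian group $Z(R)$ has a bounded number of generators, and the same is true of its subgroup $N'$. Finally, every $m!$-th power in $G$ centralizes $B$, and hence $H$. Thus $[x,y]^{m!}=[x,y^{m!}]=1$ for all $x,y\in N$. It follows that $N'$ has exponent dividing $m!$, and so its order is bounded.
\end{proof}

\section{Proof of Theorem \ref{sol}}

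Let $w$ be a multilinear commutator in $k$ variables. We recall why $G^{(k-1)}\le w(G)$. This is trivial for $k=1$. If $w=[u,v]$, then by induction $w(G)=[u(G),v(G)]\ge[G^{(k-2)},G^{(k-2)}]$.

\begin{proof}[Proof of Theorem \ref{sol}]
Let $N$ be given by Proposition \ref{main}. The $w$-values of $G/N$ form a normal subset of bounded size, so their centralizer $T/N$ has bounded index. Now $T^{(k)}\le[w(G),T]\le N$, whence $T^{(k+2)}=1$.
\end{proof}

\section{Proof of Theorem \ref{nil}}\label{sec-nil}

For the first part we need a known special case of the conciseness of $\gamma_k$ (see \cite{fm}). We include the usual argument. It relies on Schur's theorem \cite[10.1.4]{rob}: if $[A:Z(A)]$ is finite, then $|A'|$ is bounded in terms of this index.

\begin{lemma}\label{concise}
If $\gamma_k$ takes at most $r$ values in a group $K$, then $\gamma_{2k-1}(K)$ has $r$-bounded order.
\end{lemma}

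\begin{proof}
Put $A=\gamma_k(K)$. As $[K:C_K(A)]\le r!$, Schur's theorem bounds $|A'|$, so we may assume that $A$ is abelian. For $g_1,\dots,g_{k-1}\in K$, the map $a\mapsto[a,g_1,\dots,g_{k-1}]$ is an endomorphism of $A$ whose image consists of $\gamma_k$-values. These images generate $\gamma_{2k-1}(K)$. This abelian group is therefore generated by at most $r$ elements, each of order at most $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}(1)]
Let $N$ be given by Proposition \ref{main}, and put $T=N\cap\gamma_{2k-1}(G)$. Lemma \ref{concise}, applied to $G/N$, bounds the index of $T$ in $\gamma_{2k-1}(G)$. The subgroup $T'\le N'$ has bounded order.
\end{proof}

\begin{remark}
By \cite[Theorem A]{fm}, if a multilinear commutator $w$ takes $r$ values in a group, then its verbal subgroup has $r$-bounded order. Using this in place of Lemma \ref{concise}, we see that the covering condition for $w$ gives the conclusion of Theorem \ref{nil}(1) for $w(G)$ itself. For $w=\gamma_2$ this was proved in \cite{dms-comm}.
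\end{remark}

We turn to the second part. For the moment let $G$ be any group, let $k,m\ge1$, and put $B=B_m(G)$. With a sequence $a_1,\dots,a_t$ of elements of $B$ we associate the normal subgroups
\[ R_j=\langle a_1^G,\dots,a_j^G\rangle,\qquad M_j=C_G(R_j)\qquad(0\le j\le t). \]
Thus $R_0=1$, $M_0=G$ and $[G:M_j]\le(m!)^j$. Call the sequence \emph{admissible} if, for every $j=1,\dots,t$,
\[ a_j\in M_{j-1}\quad\text{and}\quad [a_j,u_1,\dots,u_k]\notin R_{j-1}\ \text{ for some } u_i\in M_{j-1}. \]
The empty sequence is admissible. If an admissible sequence $a_1,\dots,a_t$ cannot be extended, then $[a,u_1,\dots,u_k]\in R_t$ for all $a\in B\cap M_t$ and $u_i\in M_t$. Since $M_t$ centralizes $R_t$, in this case
\begin{equation}\label{hyper}
B\cap M_t\subseteq Z_{k+1}(M_t),
\end{equation}
where $Z_i$ denotes the $i$th term of the upper central series. The next lemma will bound the length of an admissible sequence.

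\begin{lemma}\label{collision}
Let $a_1,\dots,a_t$ be admissible. Choose exponents $e_j,f_j\in\{0,1\}$ and elements $g_1,\dots,g_k$ of a transversal of $M_t$ in $G$, all uniformly and independently. Put $a=a_1^{e_1}\cdots a_t^{e_t}$ and $b=a_1^{f_1}\cdots a_t^{f_t}$. Then the probability $p$ that $[a,g_1,\dots,g_k]=[b,g_1,\dots,g_k]$ satisfies
\[ p\le(1-2^{-k-1})^t. \]
\end{lemma}

\begin{proof}
Put $y_j=[a_j,g_1,\dots,g_k]\in\langle a_j^G\rangle$ and $J=\{j : y_j\notin R_{j-1}\}$. Since $a_j\in M_{j-1}$, the normal subgroups $\langle a_j^G\rangle$ commute pairwise. Therefore
\[ [a,g_1,\dots,g_k]=y_1^{e_1}\cdots y_t^{e_t}. \]
Fix $b$, the $g_i$, and the $e_j$ with $j\notin J$. The $2^{|J|}$ choices of the remaining $e_j$ give distinct products: if two choices gave the same product and differed for the last time at $j$, we would get $y_j\in R_{j-1}$. At most one of these products equals $[b,g_1,\dots,g_k]$, so
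\[ p\le\mathbb E\,2^{-|J|}. \]

Now fix $j$, write $M=M_{j-1}$, and condition on the cosets $g_1M,\dots,g_kM$. We claim that $j\in J$ with conditional probability at least $2^{-k}$. Define normal subgroups of $G$ by
\[ K_0=R_{j-1},\qquad K_{i+1}=\{x\in G : [x,u]\in K_i\text{ for all }u\in M\}. \]
By admissibility, $a_j\notin K_k$. If $x\in R_t\setminus K_{i+1}$, then the subgroup $\{g\in G:[x,g]\in K_i\}$ contains $M_t$ but not $M$. It therefore contains at most half of the cosets of $M_t$ lying in any given coset of $M$. Choose $g_1,\dots,g_k$ in turn. As long as $[a_j,g_1,\dots,g_{i-1}]\notin K_{k-i+1}$, we have $[a_j,g_1,\dots,g_i]\notin K_{k-i}$ with probability at least $1/2$. The claim follows.

The cosets on which we conditioned determine $y_1,\dots,y_{j-1}$. So the claim gives
\[ \mathbb E\,2^{-|J\cap\{1,\dots,j\}|}\le(1-2^{-k-1})\,\mathbb E\,2^{-|J\cap\{1,\dots,j-1\}|}. \]
Combining these inequalities for $j=1,\dots,t$ proves the lemma.
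\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}(2)]
Let $m=n^2$, and partition the $\gamma_k$-values into pieces as in \eqref{pieces}. Consider an admissible sequence of length $t$. In the notation of Lemma \ref{collision}, put
\[ x=[a,g_1,\dots,g_{k-1}],\qquad y=[b,g_1,\dots,g_{k-1}]. \]
For fixed $g_1,\dots,g_{k-1}$ these are independent, identically distributed $\gamma_k$-values, so they lie in the same piece with probability at least $1/s$. When they do, $d=xy^{-1}$ belongs to $B\cap R_t$, and $g_k$ centralizes $d$ with probability at least $1/m$. In that event $[x,g_k]=[dy,g_k]=[y,g_k]$. Thus $p\ge1/(sm)$, and Lemma \ref{collision} yields
\[ t\le2^{k+1}\ln(sm). \]

Take an admissible sequence of maximal length $t$, and put $M=M_t$ and $Z=Z_{k+1}(M)$. By \eqref{pieces} and \eqref{hyper}, two $\gamma_k$-values of $M$ in the same piece are congruent modulo $Z$. Hence $\gamma_k$ takes at most $s$ values in $M/Z$. Their centralizer $U/Z$ has index at most $s!$ in $M/Z$ and class at most $k$. It follows that $U$ is nilpotent of class at most $2k+1$, and
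\[ [G:U]\le s!\,(m!)^{2^{k+1}\ln(sm)}.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{prob}}

We lower $k$ by passing to a quotient, following the pattern used by Shalev \cite{sha} for groups with a bounded number of generators. Lemma \ref{collision} takes the place of the bound on the number of generators.

\begin{proof}[Proof of Theorem \ref{prob}]
Use induction on $k\ge0$. Since $d_0(G)=1/|G|$, the trivial subgroup will do for $k=0$. Let $k\ge1$, $n=\lceil2/\epsilon\rceil$ and $m=n^2$.

Consider an admissible sequence of length $t$ in $B_m(G)$, with $a$, $b$ and $p$ as in Lemma \ref{collision}. Choose $z,g_1,\dots,g_k\in G$ uniformly, independently of each other and of $a,b$. Define
\[ c_0=1,\qquad c_i=c_{i-1}[z,g_1,\dots,g_{i-1}],\qquad h_i=c_{i-1}g_ic_{i-1}^{-1}. \]
Repeated use of the formula for $[xy,z]$ gives
\[ [az,g_1,\dots,g_k]=[a,h_1,\dots,h_k]^{c_k}[z,g_1,\dots,g_k], \]
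and likewise for $b$. The left side is trivial with probability $d_k(G)$. By the Cauchy--Schwarz inequality, it is trivial for both $a$ and $b$ with probability at least $\epsilon^2$, and then $[a,h_1,\dots,h_k]=[b,h_1,\dots,h_k]$. For each $z$ the map $(g_i)\mapsto(h_i)$ permutes the $k$-tuples of elements of $G$, because $c_{i-1}$ does not involve $g_i,\dots,g_k$. Hence $p\ge\epsilon^2$, and Lemma \ref{collision} bounds $t$. By \eqref{hyper}, there is a normal subgroup $M$ of bounded index such that $Z=Z_{k+1}(M)$ contains $B_m(G)\cap M$.

Put $x=[g_1,\dots,g_k]$. Since $d_k(G)$ is the expectation of $1/|x^G|$, we have $x\in B_n(G)$ with probability at least $\epsilon-1/n\ge\epsilon/2$. Elements of $B_n(G)$ that are congruent modulo $M$ are congruent modulo $Z$. So some coset of $Z$ contains $x$ with probability at least $\delta=\epsilon/(2[G:M])$.

In a finite group, no value of $\gamma_k$ is more likely than $1$. This is clear for $k=1$. For $k\ge2$ it holds because the solutions $g$ of an equation $[y,g]=c$, if there are any, form a coset of the centralizer of $y$. Therefore $d_{k-1}(G/Z)\ge\delta$. By induction, $G/Z$ has a subgroup $V/Z$ of bounded index and class at most $(k-1)(k+2)/2$. Then $V\cap M$ has bounded index in $G$ and class at most $(k-1)(k+2)/2+k+1=k(k+3)/2$.
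\end{proof}

\end{document}
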